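\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}
\newtheorem{problem}[theo]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{The metric version of Zariski's Question B for hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lipschitz geometry of a complex hypersurface germ does not determine the topology of its projectivized tangent cone. This answers the metric version of Zariski's Question B in the negative, both for outer and for ambient equivalence. We construct two isolated hypersurface singularities in $\CC^4$ which are outer bi-Lipschitz equivalent, and whose projectivized tangent cones are not homotopy equivalent. No such pair exists in lower dimension. For $n\geq 6$ we construct $2^{\lfloor n/3\rfloor-1}$ hypersurfaces in $\CC^n$ which differ by real linear isometries and have pairwise non-homeomorphic projectivized tangent cones. In the positive direction, the Euler characteristic and the intersection Betti numbers of the projectivized tangent cone are outer bi-Lipschitz invariants. We deduce the outer invariance of the multiplicity for a class of hypersurfaces containing the superisolated singularities of every dimension.
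\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We show that bi-Lipschitz equivalent complex hypersurface germs can have non-homeomorphic projectivized tangent cones.

The problem goes back to two questions of Zariski \cite{Zar} about hypersurface germs with the same embedded topology. Question A asks whether their multiplicities agree. Question B asks for a homeomorphism between their projectivized tangent cones, subject to further local conditions which play no role here. Fern\'andez de Bobadilla \cite{Bob} answered Question B in the negative, and counterexamples to Question A have recently been announced \cite{OAI}.

The metric versions of the questions assume that the equivalence is bi-Lipschitz. This hypothesis is well suited to Question B, because by a theorem of Sampaio \cite{Sam} it implies that the affine tangent cones are bi-Lipschitz homeomorphic. The metric Question A has a positive answer for surfaces \cite{BFS} and for ambient equivalence of hypersurfaces in $\CC^4$ \cite{Sam4}, and a negative one in higher codimension \cite{BFSV}. The metric Question B was studied by Fernandes, Jelonek and Sampaio \cite{FJS}, who found real algebraic counterexamples. A complex counterexample is given in the recent preprint \cite{Bases}. It consists of two cones with smooth bases, of dimension $3$, in $\CC^4$ and $\CC^6$. Smooth bases cannot give a pair of hypersurfaces, which is Zariski's setting: the two degrees would agree (see Theorem~\ref{theo:mult}), and so the bases would be diffeomorphic.

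Our first counterexample is a pair of isolated hypersurface singularities in $\CC^4$ which are bi-Lipschitz equivalent for the outer metric (see Theorem~\ref{theo:outer}). Their projectivized tangent cones are quartic surfaces with singularities $A_{18}+A_1$ and non-isomorphic cohomology rings. As a consequence, the outer metric Question B for hypersurfaces in $\CC^n$ has a positive answer if and only if $n\leq 3$ (see Corollaries~\ref{cor:alln} and~\ref{cor:surfaces}).

The construction rests on the fact that a simply connected circle bundle over a $4$-manifold forgets the intersection form of the base. For closed manifolds this is the mechanism used in \cite{BFSV}. We need it for manifolds with boundary, with the diffeomorphism prescribed on the boundary, and we obtain it by the surgery methods of Barden and Kreck \cite{Bar,Kre} (see Proposition~\ref{prop:extension}). The quartics come from the period map, as in Urabe's work \cite{Ura}, and we tell them apart by lattices of the same genus, an idea used by Shimada for plane sextics \cite{Shi}. The passage from cones to isolated singularities is similar to the treatment of superisolated surfaces by Neumann and Pichon \cite{NP}.

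Our second counterexample concerns ambient equivalence. We take a product of forms in separate sets of variables and conjugate some of the sets. This is a real linear isometry of $\CC^n$, but for suitable forms it changes the topology of the projectivized hypersurface (see Theorem~\ref{theo:ambient}). So Question B also fails for smooth and real analytic equivalences. Partial conjugations appear in Ephraim's work on multiplicity \cite{Eph}, and conjugating one half of a configuration is the idea behind Rybnikov's arrangements \cite{Ryb}.

In the last section we prove that the Euler characteristic and the intersection Betti numbers of the projectivized tangent cone are preserved, for arbitrary singularities (see Theorem~\ref{theo:euler}). We deduce that the outer metric Question A has a positive answer, in every dimension, for isolated singularities whose initial form defines a projective hypersurface with isolated singularities (see Theorem~\ref{theo:mult}). For ambient equivalence this is covered by \cite{Sam4}. Our first pair belongs to this class, so on it the two questions have opposite answers.

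We do not claim that the first pair is ambient equivalent in $\CC^4$, and the ambient examples are reducible. Two refinements therefore stay open (see Problem~\ref{prob:1}):
\begin{itemize}
\item Is there an ambient counterexample with isolated singularities?
\item Is there an ambient counterexample in $\CC^4$ or in $\CC^5$?
\end{itemize}

\section{Setting and notation}

Analytic sets are complex and reduced. Homology and cohomology have integer coefficients, and intersection cohomology has rational coefficients and middle perversity.

\begin{definition}
Two germs $(X,0)$ and $(X',0)$ are \emph{outer bi-Lipschitz equivalent} if there is a homeomorphism germ $\varphi:(X,0)\to(X',0)$ which is bi-Lipschitz for the Euclidean distances. Two germs in $\CC^n$ are \emph{ambient bi-Lipschitz equivalent} if such a $\varphi$ is the restriction of a bi-Lipschitz homeomorphism germ of $(\CC^n,0)$.
\end{definition}

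\begin{notation}
For a germ $(X,0)\subset(\CC^n,0)$ we denote by $C(X)\subset\CC^n$ its tangent cone and by $E(X)\subset\PP^{n-1}$ the projectivization of $C(X)$. For $s>0$ we write $X^s:=\{x: sx\in X\}$.
\end{notation}

If $X$ is a hypersurface, then $E(X)$ is the zero set of the initial form of its equation. We will use that homeomorphisms of analytic sets preserve irreducible components \cite[Lemma A.8]{GL}, and the following results.

\begin{theo}[\cite{Sam,FS}]\label{theo:known}
Let $\varphi:(X,0)\to(X',0)$ be an outer bi-Lipschitz equivalence.
\begin{enumerate}[(a)]
\item Along some sequence $s\to 0$, the maps $\varphi^s:X^s\to X'^s$ given by $\varphi^s(x)=\varphi(sx)/s$ converge to a bi-Lipschitz homeomorphism $\psi:C(X)\to C(X')$ with $\psi(0)=0$.
\item If $X$ is smooth, so is $X'$.
\item The map $\psi$ preserves the multiplicities of the components of the tangent cones. In particular, for hypersurfaces, if one initial form is reduced then so is the other.
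\end{enumerate}
\end{theo}

\section{Two quartic surfaces with the same singularities}\label{sec:quartics}

\subsection{The lattices}

Let $\Lambda_1$ and $\Lambda_2$ be the lattices with basis $e_1,e_2,e_3$ and Gram matrices
$$\begin{pmatrix}2&0&1\\0&2&0\\1&0&10\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}2&1&1\\1&4&1\\1&1&6\end{pmatrix}.$$
Both are even and positive definite, of determinant $38$. They are not isometric. Indeed, $\Lambda_1$ contains the four vectors $\pm e_1,\pm e_2$ of square $2$. The quadratic form of $\Lambda_2$ is $(x+y+z)^2+x^2+3y^2+5z^2$, which takes the value $2$ only at $\pm e_1$.

Put $h_1:=e_1+e_2\in\Lambda_1$ and $h_2:=e_2\in\Lambda_2$. Since $h_1\cdot e_3=1$ and $h_2\cdot e_1=1$, we have
\begin{equation}\label{eq:h}
h_i^2=4,\qquad h_i\cdot\Lambda_i=\ZZ .
\end{equation}
Let $R$ be the negative definite root lattice $A_{18}\oplus A_1$.

\begin{lema}\label{lem:glue}
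For $i=1,2$, the lattices $\Lambda_i$ and $R$ embed in the even unimodular lattice $\Gamma$ of signature $(3,19)$ as orthogonal complements of each other.
\end{lema}

\begin{proof}
Let $g\in R^*$ be the sum of the first fundamental weights of $A_{18}$ and $A_1$. Then $g^2=-\frac{18}{19}-\frac12=-\frac{55}{38}$. In the dual bases, the quadratic forms of $\Lambda_1^*$ and $\Lambda_2^*$ are
$$\frac{20a^2+19b^2+4c^2-4ac}{38},\qquad
\frac{23a^2+11b^2+7c^2-10ab-6ac-2bc}{38}.$$
So the vectors $v_1=(0,1,3)\in\Lambda_1^*$ and $v_2=(0,2,-1)\in\Lambda_2^*$ have square $\frac{55}{38}$. This fraction is reduced, hence $g$ and $v_i$ generate the groups $R^*/R$ and $\Lambda_i^*/\Lambda_i$, which have order $38$. Adjoining the isotropic vector $v_i+g$ to $\Lambda_i\oplus R$ gives an even overlattice of index $38$. It is unimodular of signature $(3,19)$, and both summands are primitive in it.
\end{proof}

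\subsection{The surfaces}

We use two standard results on K3 surfaces. The first is the surjectivity of the period map: every $\omega\in\Gamma\otimes\CC$ with $\omega^2=0$ and $\omega\cdot\bar\omega>0$ is the period of a marked K3 surface \cite{Huy}. The second is due to Saint-Donat \cite{SD}. Let $h$ be a nef class with $h^2=4$, and assume that no divisor class $u$ satisfies $u^2=0$ and $u\cdot h\in\{1,2\}$. Then $|h|$ defines a birational morphism onto a normal quartic in $\PP^3$, which contracts exactly the $(-2)$-curves orthogonal to $h$.

\begin{prop}\label{prop:quartics}
For $i=1,2$ there is a normal quartic surface $S_i\subset\PP^3$ with the following properties.
\begin{enumerate}[(a)]
\item It has exactly two singular points, of types $A_{18}$ and $A_1$.
\item The group $H^2(S_i)$ with the cup product is isometric to $\Lambda_i$. In particular $S_1$ and $S_2$ are not homotopy equivalent.
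\item Its smooth part $S_i^\circ$ satisfies $H_1(S_i^\circ)=0$ and $H_2(S_i^\circ)\cong\Lambda_i$. The hyperplane class acts on $H_2(S_i^\circ)$ as the product with $h_i$.
\end{enumerate}
\end{prop}

\begin{proof}
We drop the index $i$. Let $T$ be the orthogonal complement of $h$ in $\Lambda$. By~(\ref{eq:h}) the sublattice $\ZZ h\oplus T$ has index $4$ in $\Lambda$, so $\det T=4\cdot 38$. Since $T$ is positive definite of rank $2$, there is a period $\omega$ whose real and imaginary parts span $T\otimes\RR$. The corresponding K3 surface $\widetilde S$ has Picard lattice $T^\perp\subset\Gamma$. This lattice contains $\ZZ h\oplus R$, and both have determinant $4\cdot 38$ in absolute value. Hence
$$\mathrm{Pic}(\widetilde S)=\ZZ h\oplus R .$$
After changing the marking by a sign and by reflections in $(-2)$-classes, we may assume that $h$ is nef. The product of $h$ with any divisor class is a multiple of $4$, so Saint-Donat's theorem gives a normal quartic $S$. The contracted curves form a system of simple roots of $R$. This proves (a).

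Let $D\subset\widetilde S$ be the union of these curves. We have $H^1(D)=0$ and $H^2(D)=R^*$. Therefore $H^2(S)=H^2(\widetilde S,D)$ is the kernel of $\Gamma\to R^*$, which is $\Lambda$. A homotopy equivalence between $S_1$ and $S_2$ would preserve the cup product forms up to sign. Since $\Lambda_1$ and $\Lambda_2$ are positive definite and not isometric, we get (b).

By duality, the homology sequence of the pair $(\widetilde S,S^\circ)$ reads
$$0\to H_2(S^\circ)\to\Gamma\to R^*\to H_1(S^\circ)\to 0 .$$
The map $\Gamma\to R^*$ is onto, because $R$ is primitive and $\Gamma$ is unimodular. This gives (c).
\end{proof}

\begin{lema}\label{lem:pi1}
The manifold $S_i^\circ$ is simply connected.
\end{lema}

\begin{proof}
We use the following theorem of Campana \cite{Cam}. If $S$ has only rational double points and its minimal resolution is a K3 surface, then either $\pi_1(S^\circ)$ is finite, or there is a finite map from a complex torus onto $S$ which is unramified over $S^\circ$.

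Consider the orbifold Euler number $e(S)=\chi(S^\circ)+\sum_p 1/|G_p|$, where $G_p$ is the local fundamental group at the singular point $p$. It is multiplicative under finite maps unramified over $S^\circ$. For our surfaces
$$e(S_i)=(24-19-2)+\tfrac1{19}+\tfrac12>\tfrac72 .$$
This excludes the torus, so $\pi_1(S_i^\circ)$ is finite. The universal cover of $S_i^\circ$ extends to a finite normal cover $\widehat S\to S_i$. The surface $\widehat S$ has at most rational double points, and its minimal resolution is simply connected with trivial canonical bundle, that is, a K3 surface. Thus $e(\widehat S)\leq 24$, and $\pi_1(S_i^\circ)$ has order at most $6$. Such a group is solvable. Its abelianization vanishes by Proposition~\ref{prop:quartics}(c), so it is trivial.
\end{proof}

\section{Isolated hypersurface singularities with the outer metric}\label{sec:outer}

\subsection{An extension result for $5$-manifolds}

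\begin{prop}\label{prop:extension}
Let $N_1$ and $N_2$ be compact simply connected spin $5$-manifolds with non-empty boundary and $H_2(N_i)\cong\ZZ^2$. Let $\vartheta:\partial N_1\to\partial N_2$ be a diffeomorphism preserving orientations and spin structures. Assume that there is an isomorphism $\lambda:H^2(N_2)\to H^2(N_1)$ such that
$$\lambda(x)|_{\partial N_1}=\vartheta^*(x|_{\partial N_2})\quad\text{for all }x.$$
Then $\vartheta$ extends to a diffeomorphism $N_1\to N_2$.
\end{prop}

\begin{proof}
Let $K=\PP^\infty\times\PP^\infty=K(\ZZ^2,2)$. First we check that $\Omega_5^{\mathrm{Spin}}(K)=0$. In total degree $5$, the only non-zero term of the Atiyah--Hirzebruch spectral sequence is $E^2_{4,1}=H_4(K;\ZZ/2)$. The differential leaving it is the dual of $Sq^2$, and the one arriving from $H_6(K)$ is reduction modulo $2$ followed by the dual of $Sq^2$ \cite{Tei}. If $x,y$ generate $H^2(K;\ZZ/2)$, then
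$$Sq^2x=x^2,\quad Sq^2y=y^2,\quad Sq^2(x^2)=Sq^2(y^2)=0,\quad Sq^2(xy)=x^2y+xy^2 .$$
So the sequence $H^2\to H^4\to H^6$ with coefficients in $\ZZ/2$ is exact, and $E^3_{4,1}=0$.

A basis of $H^2(N_2)$ and its image under $\lambda$ define maps $N_i\to K$ which are isomorphisms on $H_2$. By the hypothesis on $\lambda$ they glue, after a homotopy, to a map from the closed spin manifold $N_1\cup_\vartheta(-N_2)$ to $K$. It bounds a spin $6$-manifold $W$ with a map to $K$. We view $W$ as a cobordism from $N_1$ to $N_2$ which along the boundary is the product given by $\vartheta$. By surgery on circles and $2$-spheres in the interior we arrange that $W$ is simply connected and that $H_2(W)\to H_2(K)$ is an isomorphism. These surgeries are possible because $W$ is spin.

Now the maps $H_2(N_i)\to H_2(W)$ are isomorphisms. Hence $H_j(W,N_i)=0$ for $j\leq2$, and the maps $p_i:H_3(W)\to H_3(W,N_i)$ are onto. By duality, $H_j(W,N_i)=0$ for all $j\neq3$, and the groups $H_3(W,N_1)$ and $H_3(W,N_2)$ are free and perfectly paired. The intersection form of $H_3(W)$ is $a\cdot b=\langle p_1a,p_2b\rangle$. It follows that $\ker p_1$ and $\ker p_2$ both equal its radical. The quotient by the radical is thus identified with each $H_3(W,N_i)$, and it carries a unimodular skew-symmetric form. Choose a symplectic basis $a_1,b_1,\dots,a_m,b_m$ of this quotient.

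Since $W$ is simply connected, the Hurewicz map $\pi_3(W)\to H_3(W)$ is onto. By the Whitney trick we can represent $a_1,\dots,a_m$ by disjoint embedded $3$-spheres. Their normal bundles are trivial, because $\pi_2(SO(3))=0$. Let $W_0$ be the complement of open tubular neighbourhoods of these spheres, and let $W'$ be the result of surgery on them. Both are simply connected.

The map $H_3(W,N_i)\to H_3(W,W_0)=\ZZ^m$ is given by intersection with the $a_k$. It is onto, and its kernel is spanned by the $a_k$. Since $H_4(W,W_0)=0$, the group $H_3(W_0,N_i)$ is spanned by parallel copies of the spheres, and $H_j(W_0,N_i)=0$ for $j\leq 2$. These copies bound discs in $W'$. Therefore $H_j(W',N_i)=0$ for $j\leq 3$ and $i=1,2$, and then for all $j$ by duality. So $W'$ is a simply connected $h$-cobordism of dimension $6$, with a product structure along the boundary. The relative $h$-cobordism theorem gives the extension.
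\end{proof}

\subsection{The cones over the quartics}

Choose coordinates $x_0,\dots,x_3$ such that the singular points of $S_1$ and $S_2$ lie outside $\{x_0=0\}$. Let $F_i$ be an equation of $S_i$, put $f_i(u):=F_i(1,u)$, and let $C_i:=\{F_i=0\}\subset\CC^4$.

At a point of type $A_k$ there are holomorphic coordinates $z$ in which $f_i=z_1z_2+z_3^{k+1}$. Fix a small $\delta>0$ and put $\rho:=\|z\|/\delta$ near each singular point. Let $B_i\subset\CC^3$ be the union of the two disjoint balls $\{\rho<4\}$. Matching the coordinates $z$ gives a biholomorphism $\theta:B_1\to B_2$ which preserves $\rho$ and satisfies $f_2\circ\theta=f_1$. Define
$$\Theta(t,tu):=(t,t\theta(u)),\qquad t\in\CC^*,\ u\in B_1 .$$
This is a $\CC^*$-equivariant biholomorphism between open cones of $\CC^4$, and
\begin{equation}\label{eq:Theta}
F_2\circ\Theta=F_1,\qquad x_0\circ\Theta=x_0 .
\end{equation}
We regard $\rho$ also as a function on these cones.

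\begin{prop}\label{prop:cones}
There is a homeomorphism $\Phi:C_1\setminus\{0\}\to C_2\setminus\{0\}$ which commutes with positive homotheties, restricts to a diffeomorphism of the smooth parts, and equals $\Theta$ on $\{\rho\leq3\}$.
\end{prop}

\begin{proof}
Let $M_i:=S_i\setminus\{\rho<3\}$. This compact $4$-manifold is a deformation retract of $S_i^\circ$. Its boundary consists of two lens spaces, with fundamental groups $\ZZ/19$ and $\ZZ/2$. Let $N_i$ be the space of real rays of $C_i$ lying over $M_i$. It is a circle bundle over $M_i$ whose Euler class is the hyperplane class, up to sign. The map $\Theta$ induces an orientation preserving diffeomorphism $\vartheta:\partial N_1\to\partial N_2$. We check the hypotheses of Proposition~\ref{prop:extension}.

By Lemma~\ref{lem:pi1} and Proposition~\ref{prop:quartics}(c), the homotopy sequence of the bundle is
$$0\to\pi_2(N_i)\to\Lambda_i\xrightarrow{\ \pm h_i\ }\ZZ\to\pi_1(N_i)\to 0 .$$
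By~(\ref{eq:h}), $N_i$ is simply connected and $H_2(N_i)\cong\ZZ^2$.

The residue $\Omega_i$ of $dx_0\wedge\dots\wedge dx_3/F_i$ trivializes the canonical bundle of the smooth part of $C_i$. This gives a spin structure on that smooth part, and hence on $N_i$. In the coordinates $(t,u)$ we have
$$\Omega_i=\pm\frac{dt}{t}\wedge\frac{du_1\wedge du_2\wedge du_3}{df_i}.$$
So $\Theta^*\Omega_2=J\Omega_1$, where $J(u)$ is the Jacobian determinant of $\theta$. Since $J$ has a square root on $B_1$, the map $\vartheta$ preserves the spin structures.

The circle bundle is trivial over $\partial M_i$, and $H^1(\partial M_i)=0$. Thus $H^2(\partial N_i)=H^2(\partial M_i)\cong\ZZ/38$. The restriction $H^2(M_i)\to H^2(\partial M_i)$ is onto, because $H^3(M_i,\partial M_i)=H_1(M_i)=0$. Hence $H^2(N_i)\to H^2(\partial N_i)$ is onto as well. Any two surjections $\ZZ^2\to\ZZ/38$ differ by an automorphism of $\ZZ^2$, because $SL_2(\ZZ)$ acts transitively on unimodular vectors modulo $38$. This provides $\lambda$.

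So $\vartheta$ extends to a diffeomorphism $N_1\to N_2$. By uniqueness of collars we may assume that it is induced by $\Theta$ near the boundary. Together with $\Theta$ it gives a homeomorphism between the spaces of all rays of $C_1$ and $C_2$. To lift it, choose smooth positive functions $\nu_i$ on $\CC^4\setminus\{0\}$, positively homogeneous of degree $1$, and equal to $|x_0|$ on $\{\rho\leq 7/2\}$. The lift $\Phi$ is determined by the condition $\nu_2\circ\Phi=\nu_1$.
\end{proof}

\subsection{The singularities}

We now pass to superisolated singularities, in the sense of Luengo \cite{Lue}.

\begin{theo}\label{theo:outer}
The hypersurfaces
$$X_i:=\{F_i(x_0,x_1,x_2,x_3)=x_0^5\}\subset\CC^4,\qquad i=1,2,$$
have isolated singularities at the origin, and their germs are outer bi-Lipschitz equivalent. Their projectivized tangent cones $E(X_1)=S_1$ and $E(X_2)=S_2$ are not homotopy equivalent.
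\end{theo}

\begin{proof}
At a singular point of $X_i$, Euler's identity gives $4x_0^5=5x_0^5$. So $x_0=0$ and $dF_i=0$, and the point is the origin by our choice of coordinates. The last assertion is Proposition~\ref{prop:quartics}(b). It remains to construct the equivalence. Note that $X_i^s=\{F_i=sx_0^5\}$. By~(\ref{eq:Theta}), $\Theta$ maps $X_1^s$ to $X_2^s$ for every $s$, wherever it is defined.

For $i=1,2$ choose a Riemannian metric on $\CC^4\setminus\{0\}$ for which positive homotheties are isometries. By a partition of unity we do this so that $\Theta$ is an isometry from the first metric to the second on $\{\rho<3\}$. Let $K_i$ be the complement of $\{\rho\leq1\}$ in $C_i\setminus\{0\}$. Modulo homotheties it is relatively compact in the smooth part of $C_i$. Let $\pi_i:T_i\to K_i$ be its open tubular neighbourhood formed by geodesic normal discs of a small radius, the same for both values of $i$. If the radius is small enough, the following hold.
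\begin{enumerate}[(i)]
\item Each point of $T_i\cap\{\rho<2\}$ lies on a disc centred in $\{\rho<5/2\}$, and $\Theta$ maps such discs of $T_1$ onto the corresponding discs of $T_2$.
\item The function $F_i$ embeds the closure of each disc into $\CC$.
\end{enumerate}

By (ii) and the implicit function theorem, for $x\in K_i$ in a fixed spherical shell and for small $s$, the hypersurface $X_i^s$ meets $\pi_i^{-1}(x)$ in exactly one point $\sigma_i^s(x)$. This point depends smoothly on $(s,x)$, up to $s=0$. After rescaling, $X_i$ meets $\pi_i^{-1}(x)$ in exactly one point $\sigma_i(x)$ for every $x\in K_i$ near the origin.

The open cones $\{\rho<2\}$ and $T_i$ cover $C_i\setminus\{0\}$, so they cover $X_i\setminus\{0\}$ near the origin. Put $\varphi(0):=0$ and
$$\varphi:=\begin{cases}\Theta&\text{on }X_1\cap\{\rho<2\},\\ \sigma_2\circ\Phi\circ\pi_1&\text{on }X_1\cap T_1.\end{cases}$$
Let $x$ lie in both sets. By (i), $\Theta(x)$ is a point of $X_2$ on the disc centred at $\Theta(\pi_1(x))=\Phi(\pi_1(x))$. So the two formulas agree. The same construction with $\Theta^{-1}$ and $\Phi^{-1}$ gives the inverse of $\varphi$. By symmetry it is enough to prove that $\varphi$ is Lipschitz.

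Let $A:=\{1/2\leq\|x\|\leq2\}$. On $X_1^s\cap A$ the rescaled map $\varphi^s$ is given by $\Theta$ and by $\sigma_2^s\circ\Phi\circ\pi_1$. These formulas define smooth maps on open subsets of $\CC^4$ which do not depend on $s$ and which cover the compact set $C_1\cap A$. On compact subsets, these maps and their derivatives are bounded uniformly in $s$. Moreover, $X_1^s\cap A$ lies in any given neighbourhood of $C_1\cap A$ for small $s$. By the Lebesgue number lemma there are $\eta>0$ and $L>0$ such that, for $x,y\in X_1$ near the origin,
$$\|\varphi(x)\|\leq L\|x\|,\qquad\text{and}\qquad
\|\varphi(x)-\varphi(y)\|\leq L\|x-y\|\ \text{ if }\ \|x-y\|\leq\eta\|x\| .$$
If instead $\|x-y\|>\eta\|x\|$, then
$$\|\varphi(x)-\varphi(y)\|\leq L(\|x\|+\|y\|)\leq L(1+2/\eta)\|x-y\| .$$
So $\varphi$ is Lipschitz.
\end{proof}

\begin{cor}\label{cor:alln}
For every $n\geq4$ there are outer bi-Lipschitz equivalent normal hypersurface germs in $\CC^n$ whose projectivized tangent cones are not homeomorphic.
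\end{cor}

\begin{proof}
For $n>4$ take $X_i\times\CC^{n-4}$. Its projectivized tangent cone is the projective cone over $S_i$ with vertex $\PP^{n-5}$. Outside the vertex it has only quotient singularities, so it is a rational homology manifold there. It is not one at any point of the vertex, because the link of $C_i$ has second Betti number $b_2(S_i)-1=2$. A homeomorphism would therefore preserve the complements of the vertices. These are vector bundles over $S_1$ and $S_2$, so they are not homotopy equivalent.
\end{proof}

\section{Ambient equivalence}\label{sec:ambient}

\subsection{A chiral plane curve}

Fix $e\geq7$ and put $\alpha:=\exp(\pi i/e)$. Consider in $\PP^2$ the Fermat curve $Q=\{x^e+y^e+z^e=0\}$ and the lines
$$\ell_1=\{x=\alpha y\},\qquad \ell_2=\{y=\alpha z\},\qquad \ell_3=\{z=\alpha x\}.$$
Each line meets $Q$ in a single point. The three lines form a triangle whose vertices lie outside $Q$. Let $D_e$ be the union of $Q$, the triangle, one general line through $\ell_1\cap\ell_2$, and two general lines through $\ell_2\cap\ell_3$. We denote hyperplane classes by $H$. The next proof uses a linking invariant of the kind studied in \cite{GBM}.

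\begin{lema}\label{lem:chiral}
Every homeomorphism $\gamma:\PP^2\to\PP^2$ with $\gamma(D_e)=D_e$ satisfies $\gamma^*H=H$.
\end{lema}

\begin{proof}
The curve $Q$ is the only component of positive genus, and the $\ell_k$ are the only components meeting it in one point. The vertices of the triangle lie on $3$, $4$ and $2$ components. So $\gamma$ preserves $Q$, each vertex and each $\ell_k$. The space $\Delta:=(\ell_1\cup\ell_2\cup\ell_3)\setminus Q$ consists of three copies of $\CC$ glued cyclically at the vertices. Hence $\gamma$ acts trivially on $H_1(\Delta)\cong\ZZ$.

Write $\gamma^*H=\varepsilon H$ with $\varepsilon=\pm1$. Then $\gamma$ preserves the orientation of $\PP^2$ and has degree $\varepsilon$ on $Q$. So it acts as multiplication by $\varepsilon$ on
$$H_1(\PP^2\setminus Q)\cong H^3(\PP^2,Q)=\mathrm{coker}\big(H^2(\PP^2)\to H^2(Q)\big).$$

We compute the monodromy of the cyclic cover $w^e=x^e+y^e+z^e$ of $\PP^2\setminus Q$ along a generator of $H_1(\Delta)$. Over $\ell_1$, $\ell_2$ and $\ell_3$ the cover has the sections $w=z$, $w=x$ and $w=y$ respectively. We have $z=\alpha^{-2}x$ at $\ell_1\cap\ell_2$, then $x=\alpha^{-2}y$ at $\ell_2\cap\ell_3$, and $y=\alpha^{-2}z$ at $\ell_3\cap\ell_1$. The monodromy is therefore $\alpha^{-6}$. If $\varepsilon=-1$, it must equal its inverse. This means that $e$ divides $6$, a contradiction.
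\end{proof}

\subsection{Partial conjugation}

Let $r\geq2$ and $n=3r+k$ with $k\geq0$. Write the points of $\CC^n$ as $(\xi_1,\dots,\xi_r,w_1,\dots,w_k)$ with $\xi_j\in\CC^3$. Let $g_j^+$ be a reduced equation of $D_{6+j}$, and let $g_j^-$ be obtained from it by conjugating the coefficients. For $\sigma\in\{+,-\}^r$ define the cone
$$V_\sigma:=\{g_1^{\sigma_1}(\xi_1)\cdots g_r^{\sigma_r}(\xi_r)\,w_1\cdots w_k=0\}\subset\CC^n .$$

\begin{theo}\label{theo:ambient}
For any $\sigma$ and $\tau$ there is a real linear isometry of $\CC^n$ which maps $V_\sigma$ onto $V_\tau$. The spaces $E(V_\sigma)$ and $E(V_\tau)$ are homeomorphic if and only if $\tau=\pm\sigma$.
\end{theo}

\begin{proof}
The isometry conjugates those $\xi_j$ for which $\sigma_j\neq\tau_j$. Conjugating all the coordinates gives a homeomorphism $E(V_\sigma)\to E(V_{-\sigma})$.

Conversely, let $\gamma:E(V_\sigma)\to E(V_\tau)$ be a homeomorphism. It preserves irreducible components. Say that a component \emph{belongs to block $j$} if it is defined by a factor of $g_j^\pm$. All components are hyperplanes, except for one component $A_j$ in each block. This is the projective cone over the Fermat curve of degree $6+j$ with vertex $\{\xi_j=0\}$.

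The vertex is the set of points where $A_j$ is not a topological manifold. Its complement in $A_j$ is a vector bundle over the Fermat curve, whose genus determines $j$. So $\gamma$ preserves each $A_j$ and its vertex. A hyperplane component belongs to block $j$ if and only if it contains that vertex. Hence $\gamma$ preserves every block.

The intersection of all the components which do not belong to block $j$ is the plane $P_j\cong\PP^2$ with coordinates $\xi_j$. The components of block $j$ cut on it the curve $\{g_j^{\pm}=0\}$. So $\gamma$ restricts to a homeomorphism of pairs
$$\gamma_j:(P_j,\{g_j^{\sigma_j}=0\})\to(P_j,\{g_j^{\tau_j}=0\}).$$
Complex conjugation of $P_j$ exchanges the curves $\{g_j^+=0\}$ and $\{g_j^-=0\}$, and it changes the sign of $H$. By Lemma~\ref{lem:chiral} we get $\gamma_j^*H=\sigma_j\tau_jH$.

On the other hand, $E(V_\sigma)$ and $E(V_\tau)$ are projective hypersurfaces of dimension at least $4$. By the Lefschetz theorem, which holds for singular hypersurfaces \cite[Chapter 5]{Dim}, their second cohomology groups equal $\ZZ H$. So $\gamma^*H=\varepsilon H$ for a single sign $\varepsilon$. Restricting to $P_j$ gives $\sigma_j\tau_j=\varepsilon$ for all $j$.
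\end{proof}

\section{Lipschitz invariants of the projectivized tangent cone}\label{sec:positive}

\subsection{Intersection Betti numbers and Euler characteristic}

For cones with smooth base, the use of hard Lefschetz in part (a) below is well known.

\begin{theo}\label{theo:euler}
Let $(X,0)$ and $(X',0)$ be outer bi-Lipschitz equivalent analytic germs.
\begin{enumerate}[(a)]
\item There is a bijection between the irreducible components of $E(X)$ and $E(X')$ which preserves intersection Betti numbers.
\item We have $\chi(E(X))=\chi(E(X'))$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $Z$ be an irreducible cone and let $m=\dim\PP(Z)$. By hard Lefschetz \cite{BBD}, the product with $H$ is injective on $IH^j(\PP(Z))$ for $j<m$. So the Gysin sequence gives
$$\dim IH^j(\PP(Z))=\sum_{l\geq0}\dim IH^{j-2l}(Z\setminus\{0\})\qquad\text{for }j\leq m .$$
Poincar\'e duality gives the remaining degrees. Since the intersection complex is a topological invariant \cite{GM}, the topology of $Z\setminus\{0\}$ determines the intersection Betti numbers of $\PP(Z)$. Applying this to the homeomorphism $\psi$ of Theorem~\ref{theo:known} proves (a).

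For (b), let $\beta$ and $\beta'$ be constructible functions on $E(X)$ and $E(X')$ whose pullbacks to the punctured cones correspond under $\psi$. We claim that $\int\beta\,d\chi=\int\beta'\,d\chi$. The case $\beta=\beta'=1$ is (b).

We argue by induction on the dimension of the support of $\beta$. The cones over the closed supports correspond under $\psi$, and so do their irreducible components $Z_l$ and $Z'_l$. Let $\iota_l$ be the stalkwise Euler characteristic of the intersection complex of $\PP(Z_l)$, with the sign that makes it equal to $1$ at smooth points. Define $\iota'_l$ in the same way. The pullbacks of $\iota_l$ and $\iota'_l$ correspond under $\psi$, by topological invariance. Their integrals are the alternating sums of the intersection Betti numbers of $\PP(Z_l)$ and $\PP(Z'_l)$, so they agree. Let $c_l$ be the generic value of $\beta$ on $\PP(Z_l)$. The functions $\beta-\sum c_l\iota_l$ and $\beta'-\sum c_l\iota'_l$ again correspond, and their supports have smaller dimension. The claim follows.
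\end{proof}

\begin{cor}\label{cor:surfaces}
Outer bi-Lipschitz equivalent germs of pure dimension at most $2$ have homeomorphic projectivized tangent cones.
\end{cor}

\begin{proof}
For curve germs the projectivized tangent cones are finite sets of the same cardinality. For surface germs they are projective curves. By Theorem~\ref{theo:euler}(a), corresponding components have normalizations of the same genus. By Theorem~\ref{theo:known}(b), $\psi$ matches the singular lines of the two cones, and hence the singular points of the two curves. It also preserves the number of local branches of each component along each of these lines. These data determine a projective curve up to homeomorphism.
\end{proof}

\subsection{Multiplicity}

\begin{theo}\label{theo:mult}
Let $n\geq3$, and let $X,X'\subset\CC^n$ be outer bi-Lipschitz equivalent hypersurface germs with at most isolated singularities. Assume that the initial form of $X$ is reduced and that $E(X)$ has at most isolated singularities. Then $X$ and $X'$ have the same multiplicity.
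\end{theo}

\begin{proof}
Let $d$ and $d'$ be the multiplicities. By Theorem~\ref{theo:known} we may assume that $d,d'\geq2$. By the same theorem, the initial form of $X'$ is reduced and $\psi$ matches the singular sets of the tangent cones. So $\psi$ induces a bijection $p\mapsto p'$ between the finite singular sets of $E(X)$ and $E(X')$. We show that it preserves Milnor numbers.

Let $v\neq0$ be a point of the line $p$. Use coordinates $x=t(1,u)$ in which $v$ is given by $t=1$, $u=0$. Let $g(t,u)=0$ be the strict transform of $X$ in this chart of the blow-up. Then $g(0,u)=0$ defines $(E(X),p)$, and near $v$ we have $X^s=\{g(st,u)=0\}$. Put
$$U_\delta:=\{|t-1|<\delta,\ \|u\|<\delta\}.$$
By the curve selection lemma, the function $t$ has no critical points on $X\setminus\{t=0\}$ near the origin. So, for small $\delta$ and for $s$ small with respect to $\delta$, the slices of $X^s\cap U_\delta$ with $t$ constant are smoothings of the isolated hypersurface singularity $(E(X),p)$. They are therefore Milnor fibres, and $X^s\cap U_\delta$ is a bundle of Milnor fibres over a disc. Moreover, for $\delta'<\delta$ and small $s$, the inclusion $X^s\cap U_{\delta'}\subset X^s\cap U_\delta$ is a homotopy equivalence.

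Let $U'_\delta$ be the analogous neighbourhoods of $\psi(v)$. The maps $\varphi^s$ are uniformly bi-Lipschitz and converge to $\psi$ along a sequence. So for $\delta_1\ll\delta_2\ll\delta_3\ll\delta_4\ll1$ and small $s$ in that sequence, $\varphi^s$ and its inverse give maps
$$X^s\cap U_{\delta_1}\to X'^s\cap U'_{\delta_2}\to X^s\cap U_{\delta_3}\to X'^s\cap U'_{\delta_4}.$$
The composition of any two consecutive maps is one of the inclusions above. Hence the middle map is an isomorphism on homology, and $\mu(E(X),p)=\mu(E(X'),p')$.

A hypersurface $E\subset\PP^{n-1}$ of degree $d$ with isolated singularities satisfies
$$\chi(E)=n-\frac{1-(1-d)^n}{d}+(-1)^{n-1}\sum_p\mu(E,p),$$
see \cite[Chapter 5]{Dim}. By Theorem~\ref{theo:euler}(b), the fraction takes the same value at $d$ and at $d'$. Its absolute value is strictly increasing for $d\geq2$, so $d=d'$.
\end{proof}

The following cases of Question B are not decided by our results.

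\begin{problem}\label{prob:1}
Let $X,X'\subset\CC^n$ be ambient bi-Lipschitz equivalent hypersurface germs. Are $E(X)$ and $E(X')$ homeomorphic
\begin{enumerate}
\item if $X$ has an isolated singularity?
\item if $n=4$ or $n=5$?
\end{enumerate}
\end{problem}

\end{document}
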